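\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{teon}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{fact}[teo]{Fact}
\newtheorem{exa}[teo]{Example}

\newcommand{\sC}{\mathsf C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sa}{\mathsf a}
\newcommand{\ssi}{\mathsf i}
\newcommand{\ssq}{\mathsf q}
\newcommand{\sn}{\mathsf n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Rb}{\overline{\mathcal R}{}_{g,\ell}^k}
\newcommand{\mmu}{\boldsymbol\mu}
\newcommand{\xx}{\otimes}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\defo}{Def}

\title[Smooth points of moduli of curves with a root]{A short proof of the smoothness criterion for moduli of curves with a root}
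\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Ludwig and of Chiodo and Farkas, Galeotti described the smooth points of the moduli space of twisted curves of genus $g\geq4$ with an $\ell$th root of $\omega^{\xx k}$. His criterion has two conditions, one on elliptic tails and one on the dual graph. We give a short proof, the same for all $\ell$ and $k$. It does not compute the group of ghost automorphisms, and only looks for ghosts of prime order. We also show that, when $4$ divides $\ell$, the first condition has to be imposed on the rooted curve and not on its coarse space, and we find all the points where this matters.
\end{abstract}

\maketitle

For $g\geq 4$, a stable curve is a smooth point of $\overline{\mathcal M}_g$ exactly when its automorphism group is generated by the involutions of its elliptic tails. This goes back to Harris and Mumford \cite{HM}. Analogous criteria were found by Ludwig for spin curves \cite{Lu} and by Chiodo and Farkas for level curves \cite{CF}. Galeotti \cite{Ga} brought them together by treating the coarse moduli space $\Rb$ of \emph{rooted curves} $(\sC,\sL,\phi)$. Here $\sC$ is a twisted curve with stable coarse space $C$, and $\sL$ is a faithful line bundle with an isomorphism $\phi\colon\sL^{\xx\ell}\to\omega_\sC^{\xx k}$.

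Two objects enter his criterion. One is the group $\Aut'(C)$ of those automorphisms of $C$ which lift to the rooted curve. The other is, for each prime $p$ dividing $\ell$, the graph $\Gamma_p$ obtained from the dual graph by contracting the edges whose nodes have a stabilizer of order prime to $p$. A connected graph is called \emph{tree-like} when deleting its loops leaves a tree.

\begin{teon}
Let $g\geq4$ and $\ell\geq1$. The point $[\sC,\sL,\phi]$ of $\Rb$ is smooth if and only if
\begin{itemize}
\item[(i)] $\Aut'(C)$ is generated by the images of elliptic tail quasireflections of $(\sC,\sL,\phi)$, and
\item[(ii)] $\Gamma_p$ is tree-like for every prime $p$ dividing $\ell$.
\end{itemize}
\end{teon}

This is the theorem stated in the introduction of \cite{Ga}, with one point made precise. Elliptic tail quasireflections (ETQRs) are defined there both for stable curves and for rooted curves, and \cite[Theorem 4.6]{Ga} has, in place of (i), the condition
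\begin{itemize}
\item[(i$'$)] $\Aut'(C)$ is generated by ETQRs of $C$.
\end{itemize}
We settle this version too. It is true whenever $4\nmid\ell$. When $4\mid\ell$ it is false, and it becomes true if one also forbids a single kind of nodal tail (Proposition \ref{irr} and Example \ref{four}). The ground field may have any characteristic not dividing $2\ell$. The conventions of \cite{Ga} also admit characteristic~$2$ for odd $\ell$, although the proof there relies on results over $\mathbb C$. Example \ref{two} shows that the criterion fails in that characteristic.

The main work in \cite{CF} and \cite{Ga} concerns the \emph{ghosts}, the automorphisms of $\sC$ inducing the identity on $C$. In \cite{Ga} the case of prime $\ell$ is treated first, using the cut space of the dual graph. For composite $\ell$, a chain of contractions is attached to each prime. The group of ghosts preserving $\sL$ is decomposed into cyclic factors following \cite[Lemma 2.22]{CF}, the same is done for the subgroup generated by quasireflections, and the multiplicities are compared. We replace all this by one observation. The ghosts at separating nodes split off as a direct factor, and the other factor has an element of order $p$ exactly when $\Gamma_p$ is not tree-like (Proposition~\ref{graph}). We also do without \cite[Theorem 2]{HM}. A quasireflection fixes a divisor, so it can be identified on a curve with at most one node (Lemma \ref{stable}). The results we import are the deformation theory of twisted curves and the general criterion for a finite quotient to be smooth.

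Several ingredients are borrowed, although we prove them. Lemma \ref{pull} is due to Chiodo \cite[\S2.5]{Ch}. Describing ghosts by functions on the vertices is the method of \cite[Lemma 2.3.2]{CCC} and \cite{Lu}. The list of quasireflections in Proposition \ref{list} is that of \cite[Lemma 4.1]{Ga}, after \cite{Lu} and \cite[Proposition 2.13]{CF}; for spin curves, Ludwig already notes that they fix the coordinates of the non-separating nodes. The use of the codimension of the locus of curves with automorphisms is classical, see \cite{Co}. Numbered references to \cite{Ch,CF,Ga} follow the arXiv versions.

\section{Preliminaries on rooted curves and their graphs}

We fix $g\geq4$, $\ell\geq1$ and $k$ with $\ell\mid k(2g-2)$. Except in Example \ref{two}, the ground field $\Bbbk$ is algebraically closed, of characteristic not dividing $2\ell$.

A \emph{twisted curve} $\sC$ is a Deligne--Mumford stack whose coarse space $C$ is a stable curve of genus $g$, which coincides with $C$ away from the nodes, and which has local picture $[\{xy=0\}/\mmu_{r_e}]$ at each node $e$. On this chart, and on the fibre coordinate $w$ of a line bundle $\sL$, the action is
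\begin{equation}\label{chart}
\zeta\cdot(w,x,y)=(\zeta^{m_e}w,\ \zeta x,\ \zeta^{-1}y),\qquad m_e\in\Z/r_e.
\end{equation}
The bundle is \emph{faithful} if every $m_e$ is a unit of $\Z/r_e$. From now on $(\sC,\sL,\phi)$ is a rooted curve. As $\omega_\sC$ is pulled back from $C$, every $r_e$ divides $\ell$.

The \emph{dual graph} $\Gamma$ has the set $V$ of irreducible components of $C$ as its vertices and the nodes as its edges. We write $e_+$ and $e_-$ for the components containing the $x$-axis and the $y$-axis at $e$. An edge is \emph{separating} if its removal disconnects the graph. Contracting some edges does not change whether a remaining edge is separating.

In \cite{Ga} the graph $\Gamma_p$ is defined by contracting the edges whose multiplicity $M(e)=m_e\ell/r_e\in\Z/\ell$ is divisible by the largest power of $p$ dividing $\ell$. Since $M(e)$ has order $r_e$, these are the edges with $p\nmid r_e$, as in our definition.

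\begin{defin}
An \emph{elliptic tail} is a component $E$ of $C$, of arithmetic genus $1$, meeting the rest of $C$ in a single node $n$. The corresponding \emph{ETQR of $C$} acts as the involution of $(E,n)$ on $E$ and as the identity elsewhere.
\end{defin}

\section{Local structure of the moduli space}

We put
\[
G=\underline{\Aut}(\sC,\sL,\phi)=\{\mathsf s\in\Aut(\sC)\mid \mathsf s^*\sL\cong\sL\},
\]
so that $\Aut'(C)$ is the image of $G$ under the coarsening map $\Aut(\sC)\to\Aut(C)$. Deformation spaces are regarded as germs for the \'etale topology.

\begin{fact}\label{def}
We use the following standard descriptions.
\begin{enumerate}
\item (\cite[\S1]{DM}.) The space $\defo(C)$ is smooth, and \'etale over the stack of stable curves. It has a coordinate system containing, for each node $e$, an equation $s_e$ of the locus where $e$ persists. The automorphism scheme of a family of stable curves is finite and unramified. So, over a connected base, two automorphisms that agree on one fibre are equal.
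\item (\cite{Ol}, \cite[\S2.4]{Ch}.) The space $\defo(\sC)$ is the cover of $\defo(C)$ defined by $t_e^{r_e}=s_e$, and the covering map is equivariant. The universal curve has local picture $[\{xy=t_e\}/\mmu_{r_e}]$ at $e$. In particular, an automorphism given at $e$ by the identity or by $(x,y)\mapsto(y,x)$ fixes the cotangent vector $dt_e$ at the origin.
\item (\cite[\S7.1]{ACV}, \cite[\S2.4]{Ch}.) The ghosts form the group $\prod_e\mmu_{r_e}$. The ghost $\sa=(a_e)$ is given at $e$ by $(x,y)\mapsto(a_ex,y)$. It acts on $\defo(\sC)$ as the covering transformation $t_e\mapsto a_et_e$.
\item (\cite[\S3.1]{Ch}.) A root extends uniquely along deformations of $\sC$, so the local picture of $\Rb$ at $[\sC,\sL,\phi]$ is $\defo(\sC)/G$.
\end{enumerate}
\end{fact}

An automorphism of a smooth germ will be called a \emph{quasireflection} if it fixes some prime divisor pointwise. The identity is allowed.

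\begin{fact}\label{quot}
Let a finite group $H$ act on a smooth germ $D$. If $D/H$ is smooth, then $H$ is generated by quasireflections, by purity of the branch locus \cite[X.3.1]{SGA}. The converse holds if the order of $H$ is invertible in $\Bbbk$, by the Chevalley--Shephard--Todd theorem; see \cite{Se}.
\end{fact}

\begin{lemma}\label{stable}
An automorphism $\sigma\neq1$ of $C$ fixes a prime divisor $Z\subset\defo(C)$ pointwise if and only if $\sigma$ is the ETQR of a tail $(E,n)$ and $Z=\{s_n=0\}$.
\end{lemma}

\begin{proof}
A tail and its involution extend over $\{s_n=0\}$, which gives one direction. Conversely, if $\sigma$ fixes $Z$, it acts on a general fibre $X$ over $Z$. This action is non-trivial by Fact \ref{def}(1).

Suppose that $X$ is smooth. As $\sigma$ fixes the tangent hyperplane to $Z$, the map $\sigma^*-1$ has rank at most $1$ on the cotangent space $H^0(X,\omega_X^{\xx2})$. Choose points $P,Q$ such that $P,Q,\sigma P,\sigma Q$ are distinct. Since $4g-8>2g-2$, a quadratic differential $q$ can take arbitrary values at these four points. Then $\sigma^*q-q$ can take arbitrary values at $P$ and $Q$, a contradiction.

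Hence $Z=\{s_n=0\}$ for some node $n$, and $X$ is a general member of a boundary divisor. A smooth curve of genus at least $2$ has finitely many automorphisms, so only the identity preserves a general point or a general pair of points. Also, two general pointed curves of genus at least $2$ are not isomorphic. Therefore $X$ has a general elliptic tail, and $\sigma$ acts on $X$ as its ETQR. By Fact \ref{def}(1) the same holds on $C$.
\end{proof}

\section{The quasireflections of rooted curves}

\subsection{Ghosts}
Given constants $b=(b_e)$ in $\Bbbk^*$, we take the trivial line bundle on the normalization of $\sC$ and glue its two fibres at each node $e$ by multiplication by $b_e$, from the $x$-axis to the $y$-axis. Call the result $\tau(b)$. It is trivial if and only if $b_e=c(e_+)/c(e_-)$ for some $c\colon V\to\Bbbk^*$.

\begin{lemma}\label{pull}
For every ghost $\sa$ we have $\sa^*\sL\cong\sL\xx\tau(\sa^m)$, where $\sa^m=(a_e^{m_e})$.
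\end{lemma}

\begin{proof}
Away from the nodes $\sa$ is the identity, which gives a generator $u$ of $\mathcal Hom(\sL,\sa^*\sL)$ there. Near $e$, the map $(w,x,y)\mapsto(w,a_ex,y)$ is a generator of the same sheaf. By \eqref{chart}, it equals $a_e^{-m_e}u$ on the $x$-axis and $u$ on the $y$-axis. So $u$ extends to a trivialization on the normalization, with gluing constants $a_e^{m_e}$.
\end{proof}

Let $K$ be the group of ghosts lying in $G$. By the lemma, $\sa\in K$ if and only if $\sa$ has a \emph{potential}, meaning a function $c\colon V\to\Bbbk^*$ such that
\[
a_e^{m_e}=c(e_+)/c(e_-)\qquad\text{for all }e.
\]
Because $m_e$ is a unit, $a_e$ has the same order as $c(e_+)/c(e_-)$. For the same reason, every $c$ with $c(e_+)/c(e_-)\in\mmu_{r_e}$ for all $e$ is the potential of an element of $K$.

\begin{prop}\label{graph}
\leavevmode
\begin{enumerate}
\item A non-trivial ghost supported at a single node $e$ lies in $K$ if and only if $e$ is separating.
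\item All elements of $K$ are supported at separating nodes if and only if $\Gamma_p$ is tree-like for every prime $p\mid\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A potential must be constant on the connected components of $\Gamma\setminus e$ and have a prescribed ratio, different from $1$, across $e$. This is possible exactly when $e$ is separating.

(2) By (1) we have $K=K_0\times\prod_{e\text{ separating}}\mmu_{r_e}$, where $K_0$ consists of the elements that are trivial at all separating nodes. The group $K_0$ is killed by $\ell$. So it is trivial if and only if it has no element of order $p$ for any prime $p\mid\ell$.

Let $\Lambda_p\subset\Gamma$ consist of all the vertices, the separating edges, and the edges with $p\nmid r_e$. An element of order $p$ of $K_0$ has a potential which is non-constant, but constant on each connected component of $\Lambda_p$. Conversely, any function $V\to\mmu_p$ with these two properties is the potential of such an element. Thus $K_0$ has no element of order $p$ if and only if $\Lambda_p$ is connected.

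Finally, $\Lambda_p$ is connected if and only if the separating edges of $\Gamma_p$ form a spanning tree of $\Gamma_p$. As a separating edge lies on no circuit, this says that $\Gamma_p$ is tree-like.
\end{proof}

\subsection{Elliptic tails}
Let $(E,n)$ be an elliptic tail with ETQR $i$, and let $\sE\subset\sC$ be the component over $E$. Forgetting the stabilizer at $n$ gives a curve $\sE_0$ with a natural involution $\iota$. If $E$ is smooth, then $\sE_0=E$ and $\iota=-1$. If $E$ has a node $f$, then
\begin{equation}\label{nodal}
\sE_0=\bigl[\,(\PP^1/0\sim\infty)\,/\,\mmu_{r_f}\bigr],\qquad \iota(z)=1/z.
\end{equation}
Here $\mmu_{r_f}$ acts by multiplication, $n$ is the image of $z=1$, and the coordinates at $f$ are $x=z$ and $y=1/z$.

\begin{defin}[{cf.\ \cite[Definition 2.15]{Ga}}]
An \emph{ETQR of $\sC$} is a lift $\ssi$ of $i$ which induces $\iota$ on $\sE_0$ and the identity on $\sC\setminus\sE$. It is an \emph{ETQR of $(\sC,\sL,\phi)$} if it lies in $G$.
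\end{defin}

Such lifts exist and form a coset of $\mmu_{r_n}$. In suitable coordinates at $n$, with the $x$-axis on $\sE$, they are the maps $(x,y)\mapsto(\zeta x,y)$ with $\zeta^{r_n}=-1$.

\begin{prop}\label{list}
The quasireflections in $G$ are the ETQRs of $(\sC,\sL,\phi)$, the ghosts supported at a single separating node, and the identity. All of them fix $dt_e$ for every non-separating node $e$.
\end{prop}

\begin{proof}
A ghost is a quasireflection exactly when it moves at most one $t_e$. So for ghosts the statement follows from Proposition \ref{graph}(1).

Let $\ssi$ be an ETQR of $\sC$. At a node $e\neq n$ it is the identity or $(x,y)\mapsto(y,x)$, so it fixes $dt_e$. Since $i$ fixes $\{s_n=0\}$ pointwise, $\ssi$ acts on the cover $\{t_n=0\}$ by multiplying each $t_e$ with $e\neq n$ by a root of unity. These roots must be $1$, so $\ssi$ fixes $\{t_n=0\}$ pointwise.

Conversely, let $\ssq$ fix a prime divisor pointwise and not be a ghost. Apply Lemma \ref{stable} to the image of this divisor in $\defo(C)$. We find that $\ssq$ has the same coarsening as some ETQR $\ssi$ of $\sC$, and that the divisor is $\{t_n=0\}$. The ghost $\ssi^{-1}\ssq$ fixes this divisor pointwise, so it is supported at $n$. Hence $\ssq$ is an ETQR.
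\end{proof}

\section{\texorpdfstring{The smooth points of $\Rb$}{The smooth points of the moduli space}}

\begin{teo}\label{main}
The point $[\sC,\sL,\phi]$ is smooth if and only if {\rm(i)} and {\rm(ii)} hold.
\end{teo}

\begin{proof}
If the point is smooth, then by Fact \ref{quot} the group $G$ is generated by the elements listed in Proposition \ref{list}. Taking coarsenings gives (i). Moreover,
\begin{equation}\label{fix}
\text{every element of $G$ fixes $dt_e$ for every non-separating node $e$.}
\end{equation}
So the elements of $K$ are supported at separating nodes, and Proposition \ref{graph}(2) gives (ii).

Conversely, (ii) and Proposition \ref{graph} show that $K$ is generated by quasireflections. By (i), $G$ is generated by $K$ and by ETQRs, which are quasireflections too. The ETQRs of $C$ are commuting involutions, so the order of $G$ divides a power of $2\ell$. By Fact \ref{quot} the point is smooth.
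\end{proof}

\section{Irregular tails and two counterexamples}

The proof of the theorem is complete. It remains to compare (i) with (i$'$), and to explain the restriction on the characteristic.

Let $(E,n)$ be an elliptic tail. We claim that line bundles on $\sE_0$ have integral degree, and that $\iota^*N\cong N^{-1}$ if $\deg N=0$. This is clear for smooth $E$. In the case \eqref{nodal}, a line bundle is a $\mmu_{r_f}$-equivariant line bundle on $\PP^1$ with an equivariant identification of the fibres at $0$ and $\infty$. The identification forces its degree on $\PP^1$ to be a multiple of $r_f$. In degree $0$, the bundle is given by a pair
\[
(\lambda,\chi)\in\Bbbk^*\times\Z/r_f,
\]
made of a gluing constant and a character. The involution $\iota$ exchanges $0$ and $\infty$ and inverts $\mmu_{r_f}$, so it sends $(\lambda,\chi)$ to $(\lambda^{-1},-\chi)$. This proves the claim.

Let $\sn$ be the reduced point of $\sE$ over $n$, so that $\OO(r_n\sn)=\OO(n)$. Since $\sE$ is the root stack of $\sE_0$ at $n$, we can write uniquely
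\[
\sL|_\sE\cong\OO(d\,\sn)\xx N,\qquad d\in\Z,\quad N\text{ of degree $0$ on }\sE_0.
\]
From $\omega_\sC|_\sE\cong\OO(n)$ and uniqueness we get $N^{\xx\ell}\cong\OO$.

\begin{defin}
The tail is \emph{irregular} if it has a node $f$ with $r_f=2$ and $N$ has order $4$.
\end{defin}

The name comes from the irregular cusp of the modular curve $X_1(4)$. Irregular tails can occur only if $4\mid\ell$.

\begin{prop}\label{irr}
The point $[\sC,\sL,\phi]$ is smooth if and only if {\rm(i$'$)} and {\rm(ii)} hold and there is no irregular tail. In particular, if $4\nmid\ell$, it is smooth if and only if {\rm(i$'$)} and {\rm(ii)} hold.
\end{prop}

\begin{proof}
Let $\ssi$ be an ETQR of $\sC$, with tail $\sE$ and coarsening $i$, and let $\sY$ be the union of the other components. As $n$ is separating, a line bundle on $\sC$ is determined by its restrictions to $\sE$ and $\sY$. On $\sY$ the map $\ssi$ is the identity. By Lemma \ref{pull} and the claim above, for a ghost $\sa$ the bundles $\ssi^*\sL$ and $\sa^*\sL$ are isomorphic on $\sE$ if and only if
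\begin{equation}\label{tail}
N^{\xx-2}\cong\tau(\sa^m)|_\sE.
\end{equation}
If $E$ is smooth, the right side is trivial. If $E$ has a node $f$ and $N=(\lambda,m_f)$, then \eqref{tail} reads
\begin{equation}\label{pair}
(\lambda^{-2},-2m_f)=(a_f^{m_f},0).
\end{equation}

Suppose that the tail is irregular. Then \eqref{pair} holds for the ghost $\sa$ equal to $-1$ at $f$ and trivial elsewhere. Hence $\ssi\sa^{-1}\in G$. This element sends $dt_f$ to $-dt_f$, so the point is singular by~\eqref{fix}.

Suppose that the tail is not irregular and that $i\in\Aut'(C)$. Then $\ssi\sa^{-1}\in G$ for some ghost $\sa$, so \eqref{tail} holds. If $N^{\xx2}$ were non-trivial, $E$ would be nodal with $a_f\neq1$. As $m_f$ is a unit, \eqref{pair} would give $r_f=2$ and $\lambda^2=-1$, and the tail would be irregular. So $N^{\xx2}$ is trivial, which means that $\ssi\in G$. Thus (i) and (i$'$) are equivalent when there is no irregular tail, and we conclude by Theorem \ref{main}.
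\end{proof}

\begin{exa}\label{four}
Let $4\mid\ell$, and write $k/\ell=d/r$ in lowest terms. Attach a nodal tail $E$ at a general point $n$ of a smooth curve $Y$ of genus $g-1$, and take $r_n=r$ and $r_f=2$. The bundle $\omega_Y(2n)^{\xx k}$ has degree $k(2g-2)$, so it has an $\ell$th root $L'$. Put
\[
\sL|_\sE=\OO(d\,\sn)\xx N\quad\text{with }N=(\sqrt{-1},1),\qquad \sL|_\sY=\OO(-d\,\sn)\xx L'.
\]
The two characters at $n$ agree, so these bundles glue to a faithful $\ell$th root of $\omega_\sC^{\xx k}$. The tail is irregular. By the last proof $\ssi\sa^{-1}\in G$, so $\Aut'(C)=\Aut(C)=\{1,i\}$. The graph $\Gamma$ is tree-like, and so are its contractions. Hence (i$'$) and (ii) hold, but the point is singular. Indeed, on $\defo(\sC)/K$ the group $G/K$ changes the signs of the two coordinates $s_n$ and $t_f$, and we get a transversal $A_1$ singularity.

The step of \cite{Ga} that fails here is Lemma 4.2. Its proof takes the ghost factor of a lift of $i$ to be supported outside the tail.
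\end{exa}

\begin{exa}\label{two}
Let $\Bbbk$ have characteristic $2$ and let $\ell=1$. Let $C$ consist of a smooth rational curve $R$, an ordinary elliptic curve meeting $R$ at one point $n$, and a smooth curve of genus $g-2$ attached to $R$ at two general points. Then $\Aut(C)=\{1,i\}$, so (i) and (ii) hold. We show that the point is singular.

If it were smooth, the local ring of $\defo(C)$ would be free over its invariants, with a basis $1,h$. The fixed scheme of $i$ would then be the divisor $\{i^*h=h\}$, as observed in \cite{KL}. The proof of Lemma \ref{stable} works in every characteristic, so this divisor would be a multiple of $Z=\{s_n=0\}$. Its tangent spaces would have constant dimension. So $i^*-1$ would have the same rank on the cotangent space $H^0(X,\Omega_X\xx\omega_X)$ for all fibres $X=E\cup Y$ over $Z$.

Take coordinates $x$ on the tail $E$ and $y$ on $Y$ at $n$. As $E$ is ordinary, $i^*x=x+\alpha x^2+\cdots$ with $\alpha\neq0$. The local generator $\eta=dx/x=-dy/y$ of $\omega_X$ therefore satisfies $i^*\eta=(1+\alpha x+\cdots)\eta$. Expand a global section at $n$ as
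\[
q=\bigl(A(x)\,dx+B(y)\,dy+\gamma\,x\,dy\bigr)\xx\eta,\qquad\gamma\in\Bbbk.
\]
The restriction of $q$ to $E$ lies in $H^0(\omega_E^{\xx2}(n))=H^0(\omega_E^{\xx2})$, so it is invariant. Using $x^2dy=0$ we get $i^*q-q=\alpha B(0)\,x\,dy\xx\eta$. For $X=C$ we always have $B=0$, because $\omega_R\xx\omega_C|_R$ has degree $-1$. For smooth $Y$, some section of $\omega_Y^{\xx2}(n)$ has a pole at $n$. It extends to $X$, since $\Omega_X\to\Omega_E\oplus\Omega_Y$ is surjective with kernel supported at $n$, and it has $B(0)\neq0$. So the rank is $0$ at $C$ and $1$ at a general point of $Z$, a contradiction.
\end{exa}

\end{document}
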